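\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{How much entanglement does quantum superluminal communication need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao argued that an observer who perceives faster than the wave function
collapses could receive superluminal signals. We consider an observer with an
arbitrary response to pure states and determine how far entanglement can
strengthen such a signal. One copy of a pure state with entanglement entropy
$s$ ebits gives at most $2s+O(\sqrt{s}+1)$ times the best bias obtainable with
two qubits, and for every such state some observer attains $2s-O(\log(2+s))$.
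The bounds do not depend on the dimension or on the collapse model. We also
show that an observer who responds to $n$ qubits, and is at distance $\delta$
from the Born rule, can receive a bit from $O(n^2/\delta^2)$ entangled qubit
pairs, used one at a time. The dependence on $n$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Gao~\cite{Gao} proposed a sufficient condition for superluminal communication.
If a conscious observer perceives a definite state in a time noticeably shorter
than the collapse time of a superposition, he argued, then the observer can
tell nonorthogonal states apart and so read a distant choice of measurement.
In the setting described below, the question of \emph{which} observers could do
this is settled: they are those whose reports are not described by a positive
operator valued measure (POVM). This follows from the work of
Gisin~\cite{Gisin}, Svetlichny~\cite{Svet} and Simon, Bu\v zek and
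Gisin~\cite{SBG}, and Cavendish~\cite{Cav} has recently given a general proof
in which the sender needs only a qubit.

These theorems do not say how strong the signal is, or how much entanglement it
costs. The quantitative results we know of concern particular
models~\cite{Aar,BBJ,Osk}. The closest is that of Bao, Bouland and
Jordan~\cite{BBJ}: if the exponent $2$ of the Born rule is changed to
$2+\alpha$, a signal of bias $\beta$ sent with $n$ qubits requires
$|\alpha|=\Omega(\beta/n)$. We prove a law of linear growth that holds for every
observer, with the entanglement entropy in place of the number of qubits, and
with a leading coefficient that is optimal for every entangled pure state.
We do not claim that an observer violating the Born rule exists.

\section{Ordering the two measurements}

We adopt the preferred frame of Ref.~\cite{Gao}. Alice and Bob share a pure
state, and Bob's part has density operator $\rho$ on $\CC^d$, $d\ge2$. Alice
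acts first in that frame. She makes a complete measurement, that is, a finite
POVM with elements of rank one. It obeys the ordinary rules and leaves Bob's
system in a pure state, which Bob then observes at spacelike separation. This
is also the setting of Refs.~\cite{Gisin,Svet}. It is a real assumption, since
nonlinear devices need not signal if distant collapses take effect only along
the light cone~\cite{Kent}.

An \emph{ensemble} of a positive operator $\rho$ is a finite family of vectors
$x_a$ with $\sum_a x_ax_a^\dagger=\rho$. When $\tr\rho=1$ we also regard it as
a random unit vector $\psi$, equal to $x_a/\|x_a\|$ with probability
$\|x_a\|^2$. Every complete measurement of Alice prepares an ensemble of $\rho$,
and she can prepare any ensemble of $\rho$ she chooses~\cite{Gisin,HJW}.
The Schmidt rank of the shared state is the rank of $\rho$, and its entanglement
entropy is $S(\rho)=-\tr\rho\ln\rho$.

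\section{Describing the observer}

Bob's apparatus, the collapse dynamics and his perception end in a report, yes
or no. Let $f(\psi)\in[0,1]$ be the probability of yes on input $\psi$. We call
$f$ the \emph{response}, and assume only that it is a Borel function of the ray
of $\psi$. Put $F(x)=\|x\|^2f(x/\|x\|)$ and $F(0)=0$. The probability of yes
for an ensemble is its \emph{value} $\sum_aF(x_a)=\E f(\psi)$. Define
\begin{equation}
\Delta_f(\rho)=\sup\Big|\sum_aF(x_a)-\sum_bF(y_b)\Big|,\qquad
B_k(f)=\sup_{\tr\rho=1,\ \operatorname{rank}\rho\le k}\Delta_f(\rho),
\end{equation}
where the first supremum is over pairs of ensembles of $\rho$. With one use of
the shared state, the optimal probability of transmitting a random bit is
$(1+\Delta_f(\rho))/2$. Thus $B_k$ is the best bias with Schmidt rank at most
$k$, and $B_d$ is the best bias of all.

First, we put the known criterion in a quantitative form. Let
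\[
\delta(f)=\inf_{0\le M\le \mathbf 1}\ \sup_{\|\psi\|=1}
|f(\psi)-\langle\psi,M\psi\rangle|
\]
be the distance of the observer from the Born rule. Then
\begin{equation}\label{dual}
\delta(f)\le B_d(f)\le2\delta(f).
\end{equation}
The right inequality holds because a Born response gives all ensembles of
$\rho$ the same value. The left one is a standard separation argument
(compare Ref.~\cite{CW}). The supremum $f^+(\rho)$ of the values of ensembles
of $\rho$ is concave, the infimum $f^-(\rho)$ is convex, and
$f^+-B_d/2\le f^-+B_d/2$. Some affine function $\tr(A\rho)$ therefore lies
between these two functions. On pure states this gives
$|f(\psi)-\langle\psi,A\psi\rangle|\le B_d/2$. The spectrum of $A$ is then
within $B_d/2$ of $[0,1]$, and truncating it to $[0,1]$ gives the required $M$.

Secondly, we locate Gao's condition in this description. Suppose the input
passes through operators $K_\omega$ with
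$\int K_\omega^\dagger K_\omega\,d\nu(\omega)=\mathbf 1$ before it meets a
response $f_0$. This covers local quantum operations with recorded outcomes, as
well as standard collapse dynamics~\cite{GPR}. The overall response is given by
$F(x)=\int F_0(K_\omega x)\,d\nu(\omega)$. Since $K_\omega$ maps ensembles of
$\rho$ to ensembles of $K_\omega\rho K_\omega^\dagger$ and does not increase the
rank, $B_k(f)\le B_k(f_0)$. In particular, fast perception yields no signal if
$f_0$ obeys the Born rule, in agreement with Ghirardi and Romano~\cite{GR}.

On the other hand, an observer who does respond to superposition need not be
fast. For two branches collapsing during a perception time $\tau$, one has
$K_W=\exp(\sqrt\Gamma\,W\sigma_z-\Gamma\tau)$, with $W$ a centered Gaussian of
variance $\tau$, and the collapse time is $\tau_c=1/(2\Gamma)$. If
$f_0=2|c_1c_2|$, where $c_1,c_2$ are the branch amplitudes, then
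$f=2|c_1c_2|e^{-\tau/\tau_c}$. A Bell pair measured along $z$ or $x$ gives the
bias $e^{-\tau/\tau_c}$ for every $\tau$. The two times therefore matter only
through $f$, and from now on $f$ is arbitrary.

\section{How much can entanglement strengthen the signal?}

For an integer $k\ge2$, define the \emph{gain} $G_k(\rho)$ as the least
$G\ge0$ such that
\[
\Delta_f(\rho)\le G\,B_k(f)\qquad\text{for every response }f .
\]
It is the largest advantage that the shared state can have over all states of
Schmidt rank at most $k$. Both sides scale in the same way under
$f\mapsto a+bf$, so we may allow $f$ to be any bounded real Borel function.

\begin{theorem}
For every density operator $\rho$ on $\CC^d$ and every $k\ge2$, with
$s=S(\rho)/\ln k$,
\begin{align}
G_k(\rho)&\le\min\{\,2s+8\sqrt s+56,\ \ 2\log_kd+29\,\},\label{upper}\\
G_k(\rho)&\ge\max\{\,s,\ \ 2s-10\log_2(2+s)-122\,\}.\label{lower}
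\end{align}
In particular $G_k(\rho)/s\to2$ as $s\to\infty$, uniformly in $\rho$, $d$
and $k$.
\end{theorem}

For $k=2$, $s$ is the number of ebits. The statement concerns a single copy of
a state with an arbitrary spectrum. It extends to reports with many outcomes,
with total variation distance as the bias, by applying it to each event.

Several of our tools come from earlier work. Gaussian averaging was used by
Kwapie\'n to characterize Hilbert spaces~\cite{Kwa}, and the corresponding
quantum ensemble is that of Jozsa, Robb and Wootters~\cite{JRW}. Repeated
averaging of almost additive maps, and the use of entropy as a counterexample,
belong to the theory of twisted sums~\cite{ELP,Kal}. Cuesta and Wolf~\cite{CW}
used a related example for Wigner's theorem. The sharp constants for almost
convex and almost affine functions of $N$ real variables grow as
$\log_2N$~\cite{DHR,BK}. With $N=d^2-1$ and Eq.~(\ref{A}) below, they would give
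$G_2\le4\log_2d+O(1)$. What is new here is the control by the entropy alone, the
coefficient $2$, and its attainment for every spectrum.

\subsection{No observer gains more}

Fix $f$ and $k$, and write $\eps=B_k(f)$. For $\sigma\ge0$ let $\xi_\sigma$ be
the centered, circularly symmetric complex Gaussian vector with
$\E\,\xi_\sigma\xi_\sigma^\dagger=\sigma$, and set $g(\sigma)=\E F(\xi_\sigma)$.
For a Hermitian $X$ with positive and negative parts $X_\pm$, set
$g(X)=g(X_+)-g(X_-)$. Then
\[
g(xx^\dagger)=F(x),\qquad g(cX)=c\,g(X)\quad(c\ge0),\qquad
|g(X)|\le\|f\|_\infty\|X\|_1 .
\]

\begin{lemma}\label{add}
For positive $C_j,C,C'$, Hermitian $X_j$, and sums of at most $k$ terms,
\begin{align}
\Big|g\Big(\sum C_j\Big)-\sum g(C_j)\Big|&\le\eps\sum\tr C_j,\label{A}\\
|g(C)-g(C')-g(C-C')|&\le\eps\,(\tr C+\tr C'+\|C-C'\|_1),\label{B}\\
\Big|g\Big(\sum X_j\Big)-\sum g(X_j)\Big|&\le3\eps\sum\|X_j\|_1.\label{C}
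\end{align}
\end{lemma}

\begin{proof}
Let $m\le k$. The vectors $x_1,\dots,x_m$ and the $2^m$ vectors
$2^{-m/2}\sum_j\pm x_j$ are ensembles of the same operator, whose rank is at
most $k$. Hence
\[
\Big|2^{-m}\sum_{\text{signs}}F\Big(\sum_j\pm x_j\Big)-\sum_jF(x_j)\Big|
\le\eps\sum_j\|x_j\|^2 .
\]
Take independent $x_j=\xi_{C_j}$. Each signed sum is Gaussian with covariance
$\sum C_j$, so taking expectations gives (\ref{A}).

For $X=C-C'$ we have $C+X_-=C'+X_+$. Applying (\ref{A}) to each side gives
(\ref{B}).

For (\ref{C}), let $C=\sum(X_j)_+$ and $C'=\sum(X_j)_-$. By (\ref{A}),
$\sum g(X_j)$ is within $\eps\sum\|X_j\|_1$ of $g(C)-g(C')$. By (\ref{B}), the
latter is within $2\eps\sum\|X_j\|_1$ of $g(\sum X_j)$.
\end{proof}

We will show that the value of every ensemble of $\rho$ is close to $g(\rho)$.
The plan is to average more and more samples from the ensemble. Each round costs
$\eps$ times the trace being averaged, and an eigenvector with eigenvalue
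$\lambda$ can be removed from the process after about $\log_k(1/\lambda)$ rounds.

\begin{proof}[Proof of (\ref{upper})]
If $s=0$ then $\Delta_f(\rho)=0$, so let $s>0$. Write
$\rho=\sum_i\lambda_ie_ie_i^\dagger$ with $e_i$ an orthonormal basis, and let
$\psi$ be any ensemble of $\rho$. Let $\sigma_n$ be the average of $k^n$
independent copies of $\psi\psi^\dagger$, and put $Y_n=\sigma_n-\rho$. Note that
$\E g(\sigma_0)=\E f(\psi)$. We need three estimates.

First, $\sigma_{n+1}$ is the average of $k$ copies of $\sigma_n$. So (\ref{A})
gives, for any projector $Q$,
\begin{equation}\label{merge}
|\E g(Q\sigma_{n+1}Q)-\E g(Q\sigma_nQ)|\le\eps\tr(\rho Q).
\end{equation}

Secondly, independence gives
$\E\|Y_ne_i\|^2\le k^{-n}\E\|\psi\psi^\dagger e_i\|^2=k^{-n}\lambda_i$. If $R$
projects onto the $e_i$ with $i\in I$, then
$\|Y_nR\|_1\le\sum_{i\in I}\|Y_ne_i\|$, and so
\begin{equation}\label{var}
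\E\|Y_nR\|_1\le\sum_{i\in I}\sqrt{\lambda_ik^{-n}} .
\end{equation}

Thirdly, let $X_n$ be the image of $Y_n$ under a fixed linear map of Hermitian
matrices. Suppose that $\E\|X_n\|_1\le c\,k^{-(n-N)/2}$ for all $n\ge N$. Then
$\E g(X_n)\to0$, and (\ref{C}) gives
$|\E g(X_{n+1})-\E g(X_n)|\le3\eps\,\E\|X_n\|_1$. Summing over $n\ge N$, we get
\begin{equation}\label{rest}
|\E g(X_N)|+\eps\,\E\|X_N\|_1\le\Big(\frac{3}{1-2^{-1/2}}+1\Big)\eps c
\le\frac{23}{2}\,\eps c .
\end{equation}

Now let $L=\lceil2\sqrt s\,\rceil$. For $j\ge0$ let $Q_j$ project onto the $e_i$
with $0<\lambda_i\le k^{-jL}$, and define
\[
R_j=Q_j-Q_{j+1},\quad t_j=\tr\rho Q_j,\quad r_j=\tr\rho R_j,\quad
a_j=\E g(Q_j\sigma_{jL}Q_j)-g(\rho Q_j).
\]
Since $Q_0$ projects onto the support of $\rho$, we have
$a_0=\E f(\psi)-g(\rho)$. Also $a_j=0$ for large $j$, and
\begin{equation}\label{sums}
\sum_jr_j=1,\qquad
\sum_jt_j\le\sum_{i:\lambda_i>0}\lambda_i\Big(1+\frac{\log_k(1/\lambda_i)}{L}\Big)
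=1+\frac sL .
\end{equation}

Fix $j$, put $N=(j+1)L$, and define
\[
C=Q_j\sigma_NQ_j,\qquad C'=Q_{j+1}\sigma_NQ_{j+1}+\rho R_j,\qquad
X_n=R_jY_nQ_j+Q_{j+1}Y_nR_j .
\]
Then $C-C'=X_N$ and $\E\tr C=\E\tr C'=t_j$. The eigenvalues belonging to $R_j$
exceed $k^{-N}$, so they satisfy
$\sqrt{\lambda_ik^{-n}}\le\lambda_ik^{-(n-N)/2}$. By (\ref{var}),
\[
\E\|X_n\|_1\le2\,\E\|Y_nR_j\|_1\le2r_j\,k^{-(n-N)/2},
\]
and (\ref{rest}) applies with $c=2r_j$. We split $a_j-a_{j+1}$ into four terms:
\begin{align*}
a_j-a_{j+1}={}&\big[\E g(Q_j\sigma_{jL}Q_j)-\E g(C)\big]+\E\big[g(C)-g(C')\big]\\
&+\E\big[g(C')-g(Q_{j+1}\sigma_NQ_{j+1})-g(\rho R_j)\big]\\
&+\big[g(\rho R_j)+g(\rho Q_{j+1})-g(\rho Q_j)\big].
\end{align*}
In absolute value, the first is at most $L\eps t_j$ by (\ref{merge}). The second
is at most $2\eps t_j+23\eps r_j$ by (\ref{B}) and (\ref{rest}). The third and
fourth are each at most $\eps t_j$ by (\ref{A}). Summing over $j$ and using
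(\ref{sums}),
\[
|\E f(\psi)-g(\rho)|\le\eps\Big[(L+4)\Big(1+\frac sL\Big)+23\Big]
\le\eps\,(s+4\sqrt s+28).
\]
The values of two ensembles differ by at most twice this amount, which is the
first bound.

For the second bound take $N=\lceil\log_kd\rceil$. By (\ref{var}) and the
Cauchy--Schwarz inequality, $\E\|Y_n\|_1\le\sqrt{dk^{-n}}\le k^{-(n-N)/2}$.
Equation (\ref{merge}) gives $|\E f(\psi)-\E g(\sigma_N)|\le N\eps$. Equations
(\ref{B}) and (\ref{rest}), with $X_n=Y_n$ and $c=1$, give
$|\E g(\sigma_N)-g(\rho)|\le(2+23/2)\eps$. The sum is at most
$(\log_kd+29/2)\eps$, and we double it as before.
\end{proof}

\subsection{Some observer gains this much}

We start from a form of Holevo's bound~\cite{Hol} for a single outcome.

\begin{lemma}\label{hol}
Let $\psi$ be an ensemble of a density operator $\sigma$, and let $e$ be a unit
vector. Put $p=|\langle e,\psi\rangle|^2$ and $q=\E p=\langle e,\sigma e\rangle$.
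Then
\[
0\le\E(p\ln p)-q\ln q\le\langle e,(-\sigma\ln\sigma)e\rangle .
\]
\end{lemma}

\begin{proof}
The left inequality is convexity. For the right one we may assume $q>0$. Let
$x_a$ be the vectors of the ensemble and $p_a$ the corresponding values of $p$.
The operators $\sigma^{-1/2}x_ax_a^\dagger\sigma^{-1/2}$ form a POVM on the
support of $\sigma$. Its outcome probabilities are $\|x_a\|^2$ in the state
$\sigma$, and $\|x_a\|^2p_a/q$ in the pure state $v=\sigma^{1/2}e/\sqrt q$.
Relative entropy does not increase under a measurement~\cite{Lin}, so
$\E[(p/q)\ln(p/q)]\le-\langle v,(\ln\sigma)v\rangle$. Multiply by $q$.
\end{proof}

Consider first an observer of Gao's kind, who never says yes to the definite
states $e_i$ and sometimes says yes to their superpositions:
\begin{equation}\label{fH}
f_H(\psi)=-\frac1{\ln d}\sum_i|\langle e_i,\psi\rangle|^2
\ln|\langle e_i,\psi\rangle|^2 .
\end{equation}
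Summing Lemma~\ref{hol} over the basis gives
$\Delta_{f_H}(\sigma)\le S(\sigma)/\ln d$ for all $\sigma$, and hence
$B_k(f_H)\le\ln k/\ln d$. Take the $e_i$ to be eigenvectors of $\rho$. The
ensemble of eigenvectors has value $0$. The ensemble
$\sum_i\pm\sqrt{\lambda_i}\,e_i$ with uniform random signs has value
$S(\rho)/\ln d$. This proves $G_k(\rho)\ge s$.

To double the gain we use two bases, one pushing the report towards yes and the
other towards no. We arrange that a state of low Schmidt rank must divide its
weight between the two effects, while a highly entangled state receives both in
full.

\begin{lemma}\label{flat}
For every $m\ge1$ there are a bounded real response $f$ on $\CC^m$ with
$B_k(f)\le\ln k$, and two ensembles of $\mathbf 1/m$ whose values differ by at
least $2\ln(m/k)-6\ln(1+\ln m)-72$.
\end{lemma}

\begin{proof}
Put $\ell=\ln m$. If $\ell<36$ the stated bound is negative and $f=0$ suffices.
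Otherwise put $D=m/(k\ell^3)$. If $\ln D\le1$ the bound is again negative. So
assume $\ln D>1$, and set $n=\lfloor kD\rfloor$ and $\eta=3/\ell$.

\emph{The bases.} We claim that there are orthonormal bases $(e_i)$ and $(u_j)$
whose coordinate projectors $P_I$ and $P'_J$ satisfy
\begin{equation}\label{inc}
\|P_IP'_J\|\le\eta\qquad\text{whenever }|I|,|J|\le n .
\end{equation}
This is the usual net argument for restricted isometries~\cite{BDDW}. Let
$u_j=Ue_j$ with $U$ Haar distributed. For fixed unit vectors $x,y$ and $0<t<1$,
\[
\Pr\big(|\langle x,Uy\rangle|^2>t\big)=(1-t)^{m-1}<e^{-t(m-1)} .
\]
The unit sphere of each $n$-dimensional coordinate subspace has a $\frac14$-net
of at most $9^{2n}$ points. The norm of an $n\times n$ submatrix of $U$ is at
most twice the maximum of $|\langle x,Uy\rangle|$ over the two corresponding
nets. There are at most $(81m)^{2n}$ choices of $(I,J,x,y)$ with $|I|=|J|=n$.
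With $t=2n\ln(81m)/(m-1)$, the union bound shows that for some $U$ all these
norms are at most $2\sqrt t$. Since $\ell\ge36$,
\[
4t\le\frac8{\ell^2}\,\frac m{m-1}\Big(1+\frac{\ln81}{\ell}\Big)\le\frac9{\ell^2},
\]
which proves (\ref{inc}). Any two projectors obey $\|P+P'\|\le1+\|PP'\|$, so we
also have $P_I+P'_J\le(1+\eta)\mathbf 1$.

\emph{The response.} Let $h(p)=0$ for $p\le1/D$, and $h(p)=p\ln(Dp)-p+1/D$ for
$p\ge1/D$. This function is continuously differentiable, with $h''=0$ below
$1/D$ and $h''=1/p$ above it. Hence $h(p)$ and $p\ln p-h(p)$ are both convex.
Moreover $0\le h(p)\le p\,h(1)$ on $[0,1]$, and $\ln D-1\le h(1)\le\ell$. Define
\[
f(\psi)=\frac{1}{1+\eta}\Big[\sum_ih\big(|\langle e_i,\psi\rangle|^2\big)
-\sum_jh\big(|\langle u_j,\psi\rangle|^2\big)\Big].
\]

\emph{Low rank.} Let $\sigma$ be a density operator of rank at most $k$, with
support projector $\Pi$. Put $\Lambda=-\sigma\ln\sigma\ge0$ and
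\[
I=\{i:\langle e_i,\Pi e_i\rangle>1/D\},\qquad
J=\{j:\langle u_j,\Pi u_j\rangle>1/D\}.
\]
Since $\tr\Pi\le k$, both sets have at most $n$ elements. Let $\psi$ be any
ensemble of $\sigma$. Then
$p_i=|\langle e_i,\psi\rangle|^2\le\langle e_i,\Pi e_i\rangle$, so
$h(p_i)=h(\E p_i)=0$ for $i\notin I$. The two convexity properties and
Lemma~\ref{hol} give
\[
0\le\sum_i\big[\E h(p_i)-h(\E p_i)\big]
\le\sum_{i\in I}\big[\E(p_i\ln p_i)-\E p_i\ln\E p_i\big]\le\tr\Lambda P_I .
\]
The same holds for the second basis with $P'_J$. The numbers $\E p_i$ and the
sets $I,J$ depend only on $\sigma$. Therefore
\[
\Delta_f(\sigma)\le\frac{\tr\Lambda(P_I+P'_J)}{1+\eta}\le S(\sigma)\le\ln k .
\]

\emph{Full rank.} For a fixed $i$, at most $n$ of the numbers
$|\langle u_j,e_i\rangle|^2$ exceed $1/D$, and by (\ref{inc}) those that do sum
to at most $\eta^2$. Hence
\[
f(e_i)\ge\frac{(1-\eta^2)h(1)}{1+\eta}=(1-\eta)h(1).
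\]
In the same way $f(u_j)\le-(1-\eta)h(1)$. The two bases, with uniform weights,
are ensembles of $\mathbf 1/m$. Their values differ by at least
$2(1-\eta)h(1)\ge2\ln D-8=2\ln(m/k)-6\ln\ell-8$.
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
It remains to prove the second bound. Write $S=S(\rho)$. The bound is negative
if $S<1$, so let $S\ge1$ and $\gamma=1/S$. For $j\ge0$, collect the eigenvalues
of $\rho$ in $(e^{-(j+1)\gamma},e^{-j\gamma}]$ into a block, with spectral
projector $\Pi_j$, dimension $m_j$ and weight $w_j=\tr\rho\Pi_j$. Empty blocks
are omitted. On each block take the function $F_j$ given by Lemma~\ref{flat},
and define $F(x)=\sum_jF_j(\Pi_jx)$. Compression does not increase the rank.
So a density operator $\sigma$ of rank at most $k$ has
$\Delta_f(\sigma)\le\sum_j\tr(\sigma\Pi_j)\ln k\le\ln k$, and $B_k(f)\le\ln k$.

Within a block the eigenvalues differ by a factor of at most $e^\gamma$, so
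$\rho\ge e^{-\gamma}\sum_jw_j\Pi_j/m_j$. Decompose each $\Pi_j/m_j$ by the
ensemble of larger value in Lemma~\ref{flat}, or each by the one of smaller
value, and complete both to ensembles of $\rho$ with the same remaining vectors.
With $\mu=\sum_jw_j\ln m_j$, concavity of the logarithm gives
\begin{equation}\label{blocks}
\Delta_f(\rho)\ge e^{-\gamma}\big[2\mu-2\ln k-6\ln(1+\mu)-72\big].
\end{equation}

An eigenvalue $\lambda$ in block $j$ satisfies
$\ln m_j\le\gamma+\ln(1/\lambda)$ and $j\gamma\le\ln(1/\lambda)$. Averaging over
the spectrum gives $\mu\le S+1$ and $\sum_jjw_j\le S^2$. Among distributions on
the nonnegative integers with a given mean, the geometric one has the largest
entropy. Hence the Shannon entropy of the weights obeys
$H(w)\le1+\ln(1+S^2)\le1+2\ln(2+S)$. The grouping rule gives $S\le H(w)+\mu$.

The bracket in (\ref{blocks}) is therefore at least
$Z=2S-2\ln k-10\ln(2+S)-74$. If $Z\ge0$, then $e^{-\gamma}Z\ge Z-2$ because
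$Z\le2S$. So $\Delta_f(\rho)\ge Z-2$ whatever the sign of $Z$. Divide by
$\ln k\ge\ln2$ and use $\ln(2+S)\le\ln(2+s)+\ln k$ to obtain
\[
G_k(\rho)\ge2s-12-10\log_2(2+s)-\frac{76}{\ln2}\ge2s-10\log_2(2+s)-122 .\qedhere
\]
\end{proof}

\section{A two-qubit experiment}

The experiment suggested in Ref.~\cite{Gao} shows the observer either one of two
spots of light or their superposition, and so explores a two-dimensional
subspace. We now show that experiments in such subspaces lose at most a
logarithmic factor, for any observer.

Let Alice hold one qubit of the state $|0\rangle\otimes x+|1\rangle\otimes y$,
where $x,y\in\CC^d$ and $\|x\|^2+\|y\|^2=1$. She sends a bit by measuring her
qubit in one of two orthonormal bases. Let $b(f)$ be the supremum of the bias
over these experiments.

\begin{corollary}
Every response satisfies
\begin{equation}\label{cor}
b(f)\ge\frac{B_d(f)}{10\log_2d+145}\ge\frac{\delta(f)}{10\log_2d+145}.
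\end{equation}
If $\delta(f)>0$, then $O(\delta(f)^{-2}\log^2d\,\log(1/p))$ independent rounds
transmit a bit with error probability at most $p\le\frac14$. Conversely, for
every $d$ there is a response with $\delta(f)\ge\frac14$ for which error
probability $\frac14$ requires at least $\frac38(\log_2d)^2$ independent rounds
of Schmidt rank two.
\end{corollary}

\begin{proof}
By (\ref{dual}) and (\ref{upper}), Eq.~(\ref{cor}) follows once we show
$B_2\le5b$. Let $\rho$ have rank two. If the directions in an ensemble are
fixed, its value is linear in the weights. These range over a polytope given by
four real equations, whose vertices have at most four nonzero entries. It is
therefore enough to compare ensembles with at most four members.

Two parallel members can be merged without changing the value. Suppose $x,y,z$
are pairwise nonparallel members. They lie in a plane, so there are
$\alpha,\beta$ with $|\alpha|^2+|\beta|^2=1$ such that $\alpha x+\beta y$ is
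parallel to $z$. Replacing $(x,y)$ by
$(\alpha x+\beta y,\,-\bar\beta x+\bar\alpha y)$ corresponds to a change of
Alice's basis, and changes the value by at most $b$. We can then merge two
members. Each ensemble is thus reduced to two members at a cost of at most $2b$.
Two such ensembles are related by a $2\times2$ unitary, so their values differ
by at most $b$. This proves $B_2\le5b$. The bound on the number of rounds
follows from Hoeffding's inequality for the frequency of yes.

For the converse take $f=\frac14+\frac12f_H$, with $f_H$ as in (\ref{fH}). Then
$B_d=\frac12$, so $\delta\ge\frac14$, while $B_2\le1/(2\log_2d)$. In each round
the two probabilities of yes, $q_0$ and $q_1$, lie in $[\frac14,\frac34]$. The
relative entropy of that round is at most
\[
\frac{(q_0-q_1)^2}{q_1(1-q_1)}\le\frac{4}{3(\log_2d)^2}.
\]
By Pinsker's inequality, the squared total variation distance after $N$ rounds
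is at most $2N/[3(\log_2d)^2]$. Error probability $\frac14$ requires a distance
of at least $\frac12$.
\end{proof}

The corollary asserts that a suitable subspace and two suitable bases exist.
They depend on $f$, and we do not bound the difficulty of finding or preparing
them. A null result for one pair of spots therefore does not bound $\delta(f)$.

\section{Conclusions}

Given instantaneous collapse in a preferred frame, the best superluminal signal
that an observer can receive equals his distance from the Born rule, up to a
factor of two. We have shown that the largest advantage of any pure entangled
state over two-qubit states is asymptotically twice its number of ebits. The
correction to this law is confined between $-O(\log s)$ and $O(\sqrt s)$, and we
leave its true order open.

\end{document}
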